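\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Quadratic forms with the same theta series]{Theta function identities and
inequivalent quaternary, quinary and senary quadratic forms with the same
representation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quadratic forms, theta series, isospectral flat tori, choir numbers}
\subjclass[2020]{Primary: 11E20, 11F27, 58J53; Secondary: 11E25, 11H55}

\begin{abstract}
We exhibit three pairwise inequivalent positive definite quaternary quadratic
forms that represent every integer equally often. By a theorem of Schiemann, it
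follows that four is the least dimension containing three isospectral, pairwise
non-isometric flat tori. The least dimension previously known was six. We also
construct a five-parameter family of such triples in dimension five and a
three-parameter family of such quintuples in dimension six. These results
disprove all three parts of a conjecture of M{\aa}rdby, Rowlett and Rydell.
The proofs can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

By a form in $n$ variables we mean a positive definite quadratic form
\begin{equation*}
Q(x)=\sum_{1\le i\le j\le n}c_{ij}x_ix_j
\end{equation*}
with real coefficients. Its theta series $\sum_{x\in\Z^n}q^{Q(x)}$ records how
often each number is represented. Two forms are equivalent if a substitution
from $\mathrm{GL}_n(\Z)$ turns one into the other, and they are isospectral if
they have the same theta series.

Equivalent forms are isospectral. In 1941 Witt \cite{Witt} showed that the
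converse fails in sixteen variables, and Milnor \cite{Milnor} deduced that
non-isometric flat tori can have the same Laplace spectrum. Kneser
\cite{Kneser} lowered the number of variables to twelve, Kitaoka \cite{Kitaoka}
to eight, and Conway and Sloane to six and five (see \cite{CS}). The first
quaternary pair was found by Schiemann \cite{Sch1} in 1990, and others by Shiota
\cite{Shiota} and by Earnest and Nipp \cite{EN}. Conway and Sloane \cite{CS}
placed Schiemann's pair in a family with four parameters. Finally, Schiemann
\cite{Sch2} proved that one can go no lower.
\bigskip

\textit{Isospectral forms in at most three variables are equivalent.}
\bigskip

Much less is known about sets of more than two forms. Following Nilsson, Rowlett
and Rydell \cite{NRR}, let the \emph{choir number} $\flat_n$ be the largest
number of pairwise inequivalent isospectral forms in $n$ variables. It is also
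the largest number of pairwise non-isometric flat $n$-tori with a common
spectrum, and it is finite by a result of Suwa-Bier \cite{SB}. Schiemann's
theorems say that $\flat_1=\flat_2=\flat_3=1$ and $\flat_4\ge2$. Whether
$\flat_4=2$ is one of the open problems discussed in \cite{NRR}.

Orthogonal sums of quaternary pairs give triples in eight variables.
M{\aa}rdby, Rowlett and Rydell \cite{MRR} found the first triple in fewer
variables. Their forms have six variables and came from a computer search through
linear codes. They closed their paper with the following conjecture.
\bigskip

\textit{The choir numbers satisfy $\flat_4=\flat_5=2$ and $\flat_6=3$.}
\bigskip

We show that each of these three values is too small. Consider the forms
\begin{align}
Q_1&=12x^2+15y^2+20z^2+21w^2+6xy+8xz+2xw-10yz+7yw+6zw,\label{Q1}\\
Q_2&=12x^2+15y^2+20z^2+23w^2+6xy+8xz+10xw+14yz+9yw-2zw,\label{Q2}\\
Q_3&=12x^2+15y^2+20z^2+23w^2+6xy+8xz+2xw+14yz+13yw+14zw.\label{Q3}
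\end{align}
We prove that no two of them are equivalent and that all three have the same
theta series
\begin{equation}\label{series}
1+2q^{12}+2q^{15}+2q^{20}+4q^{21}+2q^{23}+\cdots.
\end{equation}
Thus triples occur in exactly the same dimensions as pairs. The explanation is
that the Conway--Sloane family meets itself. The forms $Q_1,Q_2$ are the
Conway--Sloane pair with parameters $(1,10,46,115)$, while $Q_2,Q_3$ are the
pair with parameters $(2,5,23,230)$. Altogether we obtain
\begin{equation}\label{bounds}
\flat_4\ge3,\qquad \flat_5\ge3,\qquad \flat_6\ge5.
\end{equation}

Section 2 fixes the notation and contains a lemma on glued lattices. In Section 3
we express the theta series of the Conway--Sloane lattices through Ramanujan's
theta functions. Section 4 gives three quaternary triples, the first of which is
\eqref{Q1}--\eqref{Q3}. The next two sections use a different construction and
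produce continuous families: triples of quinary forms in Section 5, and
quintuples of senary forms in Section 6. Some remaining questions are listed in
Section 7.

\bigskip

\section{Notation and Preliminary Formulas}

Since real exponents will occur, we take $0<q<1$. A lattice is a discrete
subgroup of full rank in a real vector space with a positive definite quadratic
form $Q$. A choice of basis turns a lattice into a form, and two lattices are
isometric if and only if their forms are equivalent. We call $Q(x)$ the norm of
$x$, and we put
\begin{equation*}
B(x,y):=Q(x+y)-Q(x)-Q(y),\qquad \Theta(L):=\sum_{x\in L}q^{Q(x)}.
\end{equation*}
The minimum of $L$ is the least norm of a nonzero vector, and the vectors
attaining it are called minimal. If $L\subset\R^n$ has dual $L^*$, then the
Laplace eigenvalues of $\R^n/L^*$ are the numbers $4\pi^2Q(x)$, $x\in L$. Two
such tori are isometric exactly when the lattices are; see \cite{NRR}.

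In Ramanujan's notation \cite[Chapter 16]{Berndt},
\begin{equation*}
f(a,b):=\sum_{n=-\infty}^{\infty}a^{n(n+1)/2}b^{n(n-1)/2},\quad
\varphi(q):=\sum_{n=-\infty}^{\infty}q^{n^2},\quad
\psi(q):=\sum_{n=0}^{\infty}q^{n(n+1)/2}.
\end{equation*}
Sorting the terms of $\varphi(q^{1/12})$ by residue classes leads to the six
series
\begin{align*}
X_1(q)&:=\sum_{3\mid n}q^{(2n)^2/12}=\varphi(q^3),\\
Y_1(q)&:=\sum_{3\nmid n}q^{(2n)^2/12}=2q^{1/3}f(q,q^5),\\
X_2(q)&:=\sum_{3\mid n}(-1)^nq^{(2n)^2/12}=\varphi(-q^3),\\
Y_2(q)&:=\sum_{3\nmid n}(-1)^nq^{(2n)^2/12}=-2q^{1/3}f(-q,-q^5),\\
X_3(q)&:=\sum_{3\mid n,\ 2\nmid n}q^{n^2/12}=2q^{3/4}\psi(q^6),\\
Y_3(q)&:=\sum_{3\nmid n,\ 2\nmid n}q^{n^2/12}=2q^{1/12}f(q^2,q^4).
\end{align*}

We also need the following instance of the Euler--Lagrange composition formula
for quaternary forms:
\begin{multline}\label{comp}
(2sy_1-py_2+ry_3)^2+ps(y_1+2y_2+ry_4)^2+rs(-y_1+2y_3+py_4)^2\\
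+pr(y_2+y_3-2sy_4)^2=(p+r+4s)(sy_1^2+py_2^2+ry_3^2+prs\,y_4^2).
\end{multline}
When the left side is expanded, each mixed term occurs twice, with opposite
signs.

Let $\omega=e^{2\pi i/3}$ and $\E=\Z[\omega]$. In the next lemma,
\begin{equation*}
(P,\rho,\ell)=(\Z,2,2)\qquad\text{or}\qquad(P,\rho,\ell)=(\E,\sqrt{-3},3).
\end{equation*}
Put $\nu=|\rho|^2$ and $\vartheta(q)=\sum_{z\in P}q^{|z|^2}$. Thus $\vartheta$
is either $\varphi$ or the cubic theta function of J.~M.~and P.~B.~Borwein
\cite{BB}. Let $N$ be a lattice with form $R$, let $\gamma:N\to P/\rho^2P$ be a
surjective homomorphism of groups, and set
\begin{equation*}
K:=\ker\gamma,\qquad M:=\gamma^{-1}(\rho P/\rho^2P).
\end{equation*}
For $t>0$ we equip
\begin{equation*}
L(N,\gamma):=\{(x,z)\in N\times P:\ z\equiv\gamma(x)\pmod{\rho^2}\}
\end{equation*}
with the form $R(x)+t|z|^2$.

\begin{lemma}\label{glue}
We have
\begin{align}
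\Theta(L(N,\gamma))={}&\vartheta(q^{\nu^2t})\,\Theta(K)
+\frac{\vartheta(q^{\nu t})-\vartheta(q^{\nu^2t})}{\ell-1}
\bigl(\Theta(M)-\Theta(K)\bigr)\label{glueformula}\\
&+\frac{\vartheta(q^{t})-\vartheta(q^{\nu t})}{\ell^2-\ell}
\bigl(\Theta(N)-\Theta(M)\bigr).\notag
\end{align}
Moreover, let $N',\gamma',K',M'$ be a second set of data with the same $P$ and
$t$, and suppose that $\nu^2t$ is less than the minima of $N$ and $N'$. If
$L(N,\gamma)$ and $L(N',\gamma')$ are isometric, then some isometry of $N$ onto
$N'$ carries $M$ onto $M'$ and $K$ onto $K'$.
\end{lemma}

\begin{proof}
There are $\ell-1$ nonzero classes modulo $\rho^2$ inside $\rho P$, and they
agree up to sign. The $\ell^2-\ell$ classes outside $\rho P$ are represented by
the units of $P$. Multiplication by a unit preserves $|z|$. Hence the sum of
$q^{t|z|^2}$ over the class $\gamma(x)$ depends only on whether $x$ lies in $K$,
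in $M\setminus K$ or in $N\setminus M$, and its three values are the three
coefficients in \eqref{glueformula}. Summing over $x$ proves
\eqref{glueformula}.

Under the assumption on $t$, the minimal vectors of both glued lattices are the
vectors $(0,\rho^2\zeta)$ with $\zeta$ a unit. They span the second factor, so an
isometry has the shape $(x,z)\mapsto(gx,hz)$ with isometries $g$ and $h$. Now $N$
is the projection of $L(N,\gamma)$ to the first factor. Likewise, $M$ is the
projection of the set of vectors with $\ell\mid|z|^2$, and $K$ is the projection
of the set of vectors with $z=0$. Since $|hz|=|z|$, the map $g$ has the required
properties.
\end{proof}

Gluing is a classical construction \cite[Chapter 4]{SPLAG}. Formula
\eqref{glueformula} is akin to the fact that codes with equal weight
distributions give isospectral lattices \cite[pp.~40--42]{Conway}, on which the
search in \cite{MRR} is based. The device of rewriting sums over residue classes
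as differences of complete theta functions is used for binary forms by Berkovich
and Yesilyurt \cite[Section 6]{BY}.

\bigskip

\section{Theta Series of the Conway--Sloane Lattices}

For $\e=\pm1$, let $L^\e$ be the group of all $x\in\Z^4$ such that
\begin{gather}
x_3\equiv x_1+x_2\pmod 3,\qquad x_4\equiv x_2-x_1\pmod 3,\label{mod3}\\
x_1\equiv x_2\equiv x_3\equiv x_4\pmod 2,\qquad
\e x_1+x_2+x_3+x_4\equiv0\pmod 4.\label{mod4}
\end{gather}
Its index in $\Z^4$ is $9\cdot8\cdot2=144$. The vectors
\begin{equation}\label{basis}
(12,0,0,0),\quad(6,6,0,0),\quad u:=(4,-2,2,0),\quad v^\e:=(-3\e,1,1,1)
\end{equation}
lie in $L^\e$ and have determinant $144$, so they form a basis. We call a vector
even or odd if all its coordinates are even or odd, respectively. Note that $L^+$
and $L^-$ have the same even vectors.

Given positive numbers $\ba=(a_1,a_2,a_3,a_4)$, let $L^\e(\ba)$ denote $L^\e$
with the form
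\begin{equation*}
Q_\ba(x):=\tfrac1{12}(a_1x_1^2+a_2x_2^2+a_3x_3^2+a_4x_4^2).
\end{equation*}
These are the lattices of Conway and Sloane \cite{CS}, who proved that
$L^+(\ba)$ and $L^-(\ba)$ are isospectral. We arrange their argument so that it
gives the theta series explicitly.

\begin{theorem}\label{cs}
For both values of $\e$, the theta series of $L^\e(\ba)$ is
\begin{equation}\label{F}
F(\ba):=\frac12\sum_{j=1}^3\Bigl\{\prod_{k=1}^4X_j(q^{a_k})
+\frac14\sum_{k=1}^4X_j(q^{a_k})\prod_{l\ne k}Y_j(q^{a_l})\Bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
For $x\in\Z^4$, let $\mu(x)$ be the proportion of the sixteen sign changes of the
coordinates that move $x$ into $L^\e$. Sign changes preserve $Q_\ba$, and so
\begin{equation*}
\Theta(L^\e(\ba))=\sum_{x\in\Z^4}\mu(x)q^{Q_\ba(x)}.
\end{equation*}
Clearly $\mu(x)=0$ unless $x$ is even or odd. The nonzero solutions of
\eqref{mod3} modulo $3$ are
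\begin{equation}\label{tetra}
\pm(0,1,1,1),\quad\pm(1,0,1,-1),\quad\pm(1,-1,0,1),\quad\pm(1,1,-1,0).
\end{equation}
Hence the proportion $\mu_3(x)$ of sign changes after which \eqref{mod3} holds is
$1$ if all coordinates of $x$ are divisible by $3$, is $1/4$ if exactly one is,
and is $0$ otherwise.

If $x=2y$ is even, then sign changes do not affect \eqref{mod4}, and
\begin{equation*}
\mu(x)=\tfrac12\bigl(1+(-1)^{y_1+y_2+y_3+y_4}\bigr)\mu_3(x).
\end{equation*}
This gives the terms $j=1,2$ of \eqref{F}. If $x$ is odd and $\mu_3(x)\ne0$, fix
a coordinate divisible by $3$. Changing its sign does not affect \eqref{mod3},
but it changes $\e x_1+x_2+x_3+x_4$ by $2$ modulo $4$. Hence
$\mu(x)=\mu_3(x)/2$, which gives the term $j=3$.
\end{proof}

Conway and Sloane conjectured that $L^+(\ba)$ and $L^-(\ba)$ are non-isometric
whenever the $a_k$ are distinct, and Cervi\~no and Hein \cite{CH} proved this.
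We have to compare lattices with different parameters as well, so we will use
short vectors directly.

\bigskip

\section{Triples of Quaternary Forms with the Same Theta Series}

In this section we find three coincidences between Conway--Sloane lattices with
different parameters.

\begin{theorem}\label{four}
Let $(p,r,s,\delta)$ be one of
\begin{equation*}
\textup{(i)}\ \ (5,23,2,-1),\qquad\textup{(ii)}\ \ (17,11,2,-1),\qquad
\textup{(iii)}\ \ (13,7,4,1),
\end{equation*}
and put $\ba=(1,ps,rs,pr)$ and $\bb=(s,p,r,prs)$. Then $L^\delta(\ba)$ and
$L^\delta(\bb)$ are isometric. In particular,
\begin{align}
F(1,10,46,115)&=F(2,5,23,230),\label{id1}\\
F(1,34,22,187)&=F(2,17,11,374),\label{id2}\\
F(1,52,28,91)&=F(4,13,7,364).\label{id3}
\end{align}
Furthermore, in each case the three lattices
\begin{equation}\label{triple}
L^{-\delta}(\ba),\qquad L^{\delta}(\ba),\qquad L^{-\delta}(\bb)
\end{equation}
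have the same theta series and are pairwise non-isometric.
\end{theorem}

\begin{proof}
In all three cases $p+r+4s=36$. Define a linear map $\Phi:y\mapsto x$ by
\begin{equation}\label{Phi}
\begin{aligned}
6x_1&=-\delta(2sy_1-py_2+ry_3),&\qquad 6x_2&=y_1+2y_2+\delta ry_4,\\
6x_3&=-y_1+2y_3+\delta py_4,& 6x_4&=y_2+y_3-2\delta sy_4.
\end{aligned}
\end{equation}
Identity \eqref{comp}, with $y_4$ replaced by $\delta y_4$, shows that
$Q_\ba(\Phi y)=Q_\bb(y)$. The entries of $\ba$ and of $\bb$ have the same product
$(prs)^2$, so $\det\Phi=\pm1$. The images of the basis \eqref{basis} of
$L^\delta$ are as follows.
\begin{equation*}
\begin{array}{c|cccc}
&\Phi(12,0,0,0)&\Phi(6,6,0,0)&\Phi u&\Phi v^\delta\\ \hline
\text{(i)}&(8,2,-2,0)&(-1,3,-1,1)&(12,0,0,0)&(5,-3,-1,1)\\
\text{(ii)}&(8,2,-2,0)&(-13,3,-1,1)&(12,0,0,0)&(1,-1,-3,1)\\
\text{(iii)}&(-16,2,-2,0)&(5,3,-1,1)&(-12,0,0,0)&(5,1,3,-1)
\end{array}
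\end{equation*}
Each of them satisfies \eqref{mod3} and \eqref{mod4} with $\e=\delta$. Thus
$\Phi L^\delta\subseteq L^\delta$, and equality holds because $\det\Phi=\pm1$.
Hence $\Phi$ is an isometry of $L^\delta(\bb)$ onto $L^\delta(\ba)$. By
Theorem \ref{cs}, this proves \eqref{id1}--\eqref{id3} and shows that the
lattices \eqref{triple} have the same theta series.

Next we list the nonzero $x\in L^\e(\ba)$ of norm at most $23$ in case (i), and
at most $35$ in cases (ii) and (iii). They satisfy, respectively,
\begin{align*}
x_1^2+10x_2^2+46x_3^2+115x_4^2&\le276,\\
x_1^2+34x_2^2+22x_3^2+187x_4^2&\le420,\\
x_1^2+52x_2^2+28x_3^2+91x_4^2&\le420.
\end{align*}
By \eqref{tetra}, either one or all four of the coordinates are divisible by $3$.
Together with \eqref{mod4}, this leaves the following possibilities for
$(|x_2|,|x_3|,|x_4|)$:
\begin{itemize}
\item $(0,0,0)$, with $x_1$ a multiple of $12$;
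\item $(2,2,0)$, with $x_1$ a multiple of $4$ prime to $3$;
\item $(1,1,1)$, with $x_1$ an odd multiple of $3$;
\item $(3,1,1)$ or $(1,3,1)$, with $x_1$ prime to $6$.
\end{itemize}
For each admissible value of $|x_1|$, the congruences determine exactly one pair
$\pm x$. The table gives all the norms within the stated bounds.
\begin{equation*}
\begin{array}{c|ccccc}
&(0,0,0)&(2,2,0)&(1,1,1)&(3,1,1)&(1,3,1)\\ \hline
\text{(i)}&12&20&15,\,21&21,\,23&\text{none}\\
\text{(ii)}&12&20,\,24&21,\,27&\text{none}&35\\
\text{(iii)}&12&28,\,32&15,\,21,\,33&\text{none}&33,\,35
\end{array}
\end{equation*}

Now put
\begin{equation*}
(n_1,n_2,n_3,n_4):=\bigl(Q_\ba(u),\,Q_\ba(v^\e),\,Q_\bb(u),\,Q_\bb(v^\e)\bigr).
\end{equation*}
This does not depend on $\e$, and in the three cases it equals
\begin{equation*}
(20,15,12,23),\qquad(20,21,12,35),\qquad(28,15,12,35).
\end{equation*}
Each $n_i$ occurs exactly once in the corresponding row of the last table.
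Therefore any lattice $L$ with theta series $F(\ba)$ has exactly one pair
$\pm w_i$ of vectors of norm $n_i$. Consequently
\begin{equation*}
I(L):=|B(w_1,w_2)|\qquad\text{and}\qquad J(L):=|B(w_3,w_4)|
\end{equation*}
are invariants of the isometry class of $L$.

In $L^\e(\ba)$ we may take $(w_1,w_2)=(u,v^\e)$, and in $L^\e(\bb)$ we may take
$(w_3,w_4)=(u,v^\e)$. We find that
\begin{equation*}
I(L^\e(\ba))=\Bigl|\frac{s(r-p)}3-2\e\Bigr|,\qquad
J(L^\e(\bb))=\Bigl|\frac{r-p}3-2s\e\Bigr|.
\end{equation*}
Since $r\ne p$,
\begin{equation}\label{IJ}
I(L^{-\delta}(\ba))\ne I(L^{\delta}(\ba)),\qquad
J(L^{-\delta}(\bb))\ne J(L^{\delta}(\bb))=J(L^\delta(\ba)).
\end{equation}
So the middle lattice in \eqref{triple} is isometric to neither of the others.

It remains to compare the first and the last. From \eqref{Phi} we obtain
\begin{equation*}
x_2+x_3-2x_4=6\delta y_4.
\end{equation*}
The left side vanishes at $x=u$ and at $x=v^\delta$. Hence the vectors
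$\Phi^{-1}u$ and $\Phi^{-1}v^\delta$ of $L^\delta(\bb)$ have last coordinate $0$.
They are therefore even, and so they also lie in $L^{-\delta}(\bb)$. As their
norms are $n_1$ and $n_2$, we conclude that
\begin{equation*}
I(L^{-\delta}(\bb))=I(L^\delta(\bb))=I(L^\delta(\ba)).
\end{equation*}
By \eqref{IJ}, this differs from $I(L^{-\delta}(\ba))$.
\end{proof}

The three triples have the same minimum and different theta series, so none is a
rescaling of another. We write out the first one.

\begin{corollary}\label{explicit}
The forms $Q_1,Q_2,Q_3$ in \eqref{Q1}--\eqref{Q3} are pairwise inequivalent, and
each has the theta series $F(1,10,46,115)$, whose expansion begins as in
\eqref{series}. None of them is equivalent to an orthogonal sum of forms in fewer
variables.
\end{corollary}

\begin{proof}
Take case (i) of Theorem \ref{four}. The rows of
\begin{equation*}
\begin{pmatrix}12&0&0&0\\3&-1&-1&-1\\4&-2&2&0\\1&3&1&-1\end{pmatrix},\quad
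\begin{pmatrix}12&0&0&0\\3&1&1&1\\4&-2&2&0\\5&-3&-1&1\end{pmatrix},\quad
\begin{pmatrix}-4&2&-2&0\\2&-4&-2&0\\8&2&-2&0\\3&-1&-1&-1\end{pmatrix}
\end{equation*}
lie in $L^+$, $L^-$ and $L^+$, respectively. Each determinant is $\pm144$, so the
rows are bases. In these bases the forms of $L^+(\ba)$, $L^-(\ba)$ and
$L^+(\bb)$ are $Q_1$, $Q_2$ and $Q_3$. Expansion \eqref{series} is row (i) of the
table of norms.

Suppose that one of the lattices is an orthogonal sum of two sublattices. The
minimum is $12$ and each basis vector has norm less than $24$, so each basis
vector lies in one of the summands. The first basis vector is orthogonal to none
of the others. Hence all four lie in the same summand, and the other summand is
zero.
\end{proof}

\begin{corollary}\label{tori}
There exist three isospectral, pairwise non-isometric flat tori of dimension $n$
if and only if $n\ge4$.
\end{corollary}

\begin{proof}
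Necessity follows from Schiemann's theorem \cite{Sch2}, stated in the
introduction. For $n\ge4$, the forms $Q_i+x_5^2+\cdots+x_n^2$ are isospectral.
The lattice of $Q_i$ is the orthogonal complement of the vectors of norm $1$, so
these forms are pairwise inequivalent.
\end{proof}

\bigskip

\section{Triples of Quinary Forms with the Same Theta Series}

Corollary \ref{tori} already gives $\flat_5\ge3$. In five variables, however,
triples are far more plentiful, and they can be obtained without Section 4. Let
\begin{equation*}
R(x,y,z,w):=a(x^2+y^2+z^2+w^2)+b(xy+zw)+c(xz+yw)+d(xw+yz).
\end{equation*}

\begin{theorem}\label{five}
Suppose that $0<b<c<d$, that $b+c+d<a$, and that $0<t\le a/128$. Then the three
quinary forms
\begin{align}
&R(x/2,y,z,w)+t(x+2z+2w+4v)^2,\label{f1}\\
&R(x/2,y,z,w)+t(x+2y+2w+4v)^2,\label{f2}\\
&R(x/2,y,z,w)+t(x+2y+2z+4v)^2\label{f3}
\end{align}
are isospectral and pairwise inequivalent.
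\end{theorem}

\begin{proof}
For nonzero $\xi=(\xi_1,\xi_2,\xi_3,\xi_4)\in\R^4$ we have
\begin{equation}\label{Rbound}
R(\xi)\ge\Bigl(a-\frac{b+c+d}2\Bigr)\sum_{i=1}^4\xi_i^2
>\frac a2\sum_{i=1}^4\xi_i^2.
\end{equation}
We apply Lemma \ref{glue} with $P=\Z$, $N=\frac12\Z\times\Z^3$ and
\begin{equation*}
\gamma_j(\xi):=2(\xi_1+\xi_2+\xi_3+\xi_4-\xi_j)\bmod 4,\qquad j=2,3,4.
\end{equation*}
The forms of the three lattices $L(N,\gamma_j)$ are \eqref{f1}--\eqref{f3}. For
each $j$ the middle lattice is $M=\Z^4$, and the kernel is
\begin{equation*}
K_j=\{\xi\in\Z^4:\ \xi_1+\xi_2+\xi_3+\xi_4-\xi_j\text{ is even}\}.
\end{equation*}
The permutations $(12)(34)$, $(13)(24)$ and $(14)(23)$ of the coordinates
preserve $R$, and for $j\ne k$ one of them carries $K_j$ onto $K_k$. Hence
$\Theta(K_j)$ is independent of $j$. By \eqref{glueformula}, the three forms are
isospectral.

Suppose that $L(N,\gamma_j)$ and $L(N,\gamma_k)$ are isometric. By
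\eqref{Rbound}, the minimum of $N$ exceeds $a/8\ge16t$. Lemma \ref{glue} gives an
isometry $g$ with $gN=N$, $gM=M$ and $gK_j=K_k$. Again by \eqref{Rbound}, the
minimal vectors of $M$ are the standard unit vectors $\pm e_i$, so $g$ permutes
them. Since $e_i/2\in N$ only for $i=1$, we have $ge_1=\pm e_1$. The numbers
$B(e_1,e_i)$ for $i=2,3,4$ are $b,c,d$, which are positive and distinct. Thus
$ge_i=\pm e_i$ for every $i$. It follows that $K_k=gK_j=K_j$, and so $j=k$.
\end{proof}

The forms have integer coefficients when, for example,
$(a,b,c,d,t)=(128,2,4,6,1)$.

\bigskip

\section{Quintuples of Senary Forms with the Same Theta Series}

We now use Lemma \ref{glue} with $P=\E$. This time $K$ and $M$ stay fixed, and
$N$ varies. Give $\mathbb{C}^2$ the form $R(x,y)=a|x|^2+b|y|^2$, and let
\begin{equation*}
M:=\{(x,y)\in\E^2:\ x\equiv y\pmod 2\}.
\end{equation*}
Define $\kappa:\E\to\Z/3\Z$ by $\kappa(k+l\omega)=l\bmod3$ for $k,l\in\Z$, and
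put
\begin{equation*}
\lambda(x,y):=\kappa(x)+\kappa(\omega y),\qquad
K:=\{\xi\in M:\ \lambda(\xi)=0\}.
\end{equation*}
Since $\kappa(1)=0$, $\kappa(\omega)=1$ and $\kappa(\omega^2)=-1$, the map
$\lambda$ vanishes at each of
\begin{equation*}
m_1=(1,\omega^2),\quad m_2=(1,-\omega^2),\quad m_3=(\omega,-1),\quad
m_4=(\omega^2,-\omega),\quad m_5=(\omega^2,1).
\end{equation*}
For $1\le j\le5$, let $N_j:=M+\frac23\Z m_j$, and define $\gamma_j:N_j\to\E/3\E$
by
\begin{equation*}
\gamma_j\bigl(\xi+\tfrac23km_j\bigr):=k+\lambda(\xi)\sqrt{-3},
\qquad \xi\in M,\ k\in\Z.
\end{equation*}
This is well defined, because $\frac23km_j\in M$ if and only if $3\mid k$, and
$\lambda(2m_j)=0$. It is surjective, because $\lambda(2\omega,0)\ne0$ and the
classes of $1$ and $\sqrt{-3}$ generate $\E/3\E$. Its kernel is $K$, and the
preimage of $\sqrt{-3}\,\E/3\E$ is $M$.

\begin{theorem}\label{six}
Suppose that $b>3a>0$ and $0<t<a/81$. Then the five lattices $L(N_j,\gamma_j)$ of
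rank six have the same theta series and are pairwise non-isometric.
\end{theorem}

\begin{proof}
For every unit $\zeta$ of $\E$, the maps
\begin{equation*}
(x,y)\mapsto(\zeta x,\pm\zeta y)\qquad\text{and}\qquad
(x,y)\mapsto(\zeta\bar x,\pm\zeta\bar y)
\end{equation*}
are isometries of $M$. They send $m_1$ to $(\zeta,\pm\zeta\omega^2)$ and
$(\zeta,\pm\zeta\omega)$, and every $m_j$ is among these vectors. Hence the five
lattices $N_j$ are isometric. By \eqref{glueformula}, the lattices
$L(N_j,\gamma_j)$ have the same theta series.

Suppose that $L(N_j,\gamma_j)$ and $L(N_k,\gamma_k)$ are isometric. Every $N_i$
lies in $\frac13\E^2$, so its minimum is at least $a/9>9t$. Lemma \ref{glue}
gives an isometry $g$ with
\begin{equation*}
gM=M,\qquad gK=K,\qquad gN_j=N_k.
\end{equation*}
We show that the first two conditions force $g=\pm1$.

A vector $(x,y)\in M$ with $y\ne0$ has norm at least $\min(4b,a+b)>4a$. The
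minimal vectors of $M$ are therefore the six vectors $(2\zeta,0)$. It follows
that $g(x,y)=(g_1x,g_2y)$ with real linear isometries $g_1,g_2$ of $\mathbb{C}$.
Both preserve $\E$, which is the projection of $M$ to either factor. So each has
the shape $z\mapsto\zeta z$ or $z\mapsto\zeta\bar z$. Among these twelve maps only
$\pm1$ act trivially on $\E/2\E$. Since $(z,z)\in M$, we have
$g_1z\equiv g_2z\pmod2$ for all $z\in\E$. Consequently $g_2=\pm g_1$.

For a unit $\zeta$, the vector $(2\zeta,0)$ lies in $K$ if and only if
$\zeta=\pm1$, and $(0,2\zeta)$ lies in $K$ if and only if $\zeta=\pm\omega^2$.
Hence $g_1(1)=\pm1$ and $g_1(\omega^2)=\pm\omega^2$. The first equation shows
that $\pm g_1$ is the identity or complex conjugation, and the second excludes
conjugation. Thus $g(x,y)=(\pm x,\pm y)$. Finally, $(2\omega,-2)\in K$ but
$(2\omega,2)\notin K$, so the two signs agree and $g=\pm1$.

We now have $N_j=N_k$, which implies $m_j\equiv\pm m_k\pmod3$. The six units of
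$\E$ are distinct modulo $3$. Therefore $m_j=\pm m_k$, and so $j=k$.
\end{proof}

All norms are integers when, for example, $(a,b,t)=(90,279,1)$.

\begin{corollary}
There exist five isospectral, pairwise non-isometric flat tori of dimension six.
\end{corollary}

Together with Corollary \ref{tori}, this completes the proof of \eqref{bounds}.

\bigskip

\section{Outlook}

Our results are lower bounds, and we do not determine $\flat_4$, $\flat_5$ or
$\flat_6$. The least number of variables that admits four inequivalent
isospectral forms is now $4$, $5$ or $6$. A quaternary quadruple would result from
a chain of three Conway--Sloane pairs joining four distinct lattices. It would
thus be useful to find all isometries between lattices $L^{\pm}(\ba)$ with
different parameters.

The cases of Theorem \ref{four} are solutions in positive integers of
\begin{equation*}
p+r+4s=36,\qquad p\equiv r\equiv s\not\equiv0\pmod3,\qquad
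p\text{ odd},\quad s\text{ even}.
\end{equation*}
Up to interchanging $p$ and $r$, the only other solution is $(1,19,4)$, and there
$\bb$ is a rearrangement of $\ba$. In contrast with Theorem \ref{five}, the method
of Section 4 therefore gives only isolated examples. We do not know whether there
are infinitely many quaternary triples up to scaling.

\end{document}
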